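\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\A}{\mathcal A}
\newcommand{\Cl}{\mathcal C}
\newcommand{\eps}{\varepsilon}
\newcommand{\Id}{\mathrm{Id}}
\DeclareMathOperator{\diam}{diam}

\begin{document}

\title[Szlenk and $w^*$-dentability indices]{A short computation of the Szlenk and $w^*$-dentability indices of C*-algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\A$ be an infinite dimensional C*-algebra with noncommutative Cantor--Bendixson index $i(\A)$, and let $1<p<\infty$. We give a short proof of the theorem of L.~Cheng and Z.~Yu that $Sz(\A)=\Gamma'(i(\A))$ and $Dz(\A)=Sz(L_p(\A))=\omega\Gamma'(i(\A))$, where $\Gamma'(\xi)$ is the least power of $\omega$ exceeding $\xi$. Both upper estimates follow from one approximation principle, with no three-space theorem. Both lower estimates follow from functional calculus, with no use of irreducible representations.
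\end{abstract}

\maketitle

\section{Introduction}

This note concerns two ordinal indices, whose definitions we give first. Let $X$ be a Banach space, $K\subset X^*$ a $w^*$-compact set and $\eps>0$. Put
\[
s_\eps(K)=K\setminus\bigcup\{V:\ V\text{ is $w^*$-open},\ \diam(V\cap K)\le\eps\}.
\]
Define $d_\eps(K)$ by the same formula, with $V$ restricted to the half-spaces $\{\varphi:\operatorname{Re}\varphi(x)>t\}$, $x\in X$, $t\in\mathbb R$. Both operations are monotone in $K$ and preserve $w^*$-compactness, and $d_\eps$ preserves convexity. They are iterated by the rule
\[
s_\eps^0(K)=K,\qquad s_\eps^{\xi+1}(K)=s_\eps(s_\eps^\xi(K)),\qquad
s_\eps^\xi(K)=\bigcap_{\zeta<\xi}s_\eps^\zeta(K)\quad(\xi\text{ a limit}).
\]
The \emph{Szlenk index} $Sz(X)$ is the least $\xi$ such that $s_\eps^\xi(B_{X^*})=\emptyset$ for all $\eps>0$, and is $\infty$ if there is none. Using $d_\eps$ instead gives the \emph{$w^*$-dentability index} $Dz(X)$.

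The first index goes back to W.~Szlenk \cite{Szlenk}, and G.~Lancien's survey \cite{Lsurvey} covers both. For countable compact $K$, C.~Samuel \cite{Samuel} computed $Sz(C(K))$, P.~H\'ajek and G.~Lancien \cite{HL} found a direct proof, and with A.~Proch\'azka \cite{HLP} they computed $Dz(C(K))$. P.A.H.~Brooker \cite{Brooker} treated all compact ordinal intervals, and R.M.~Causey \cite{Chull,CCK} all compact Hausdorff spaces. Causey \cite{Cshort} later shortened the computation of $Sz(C(K))$ by combining the Grasberg norm with a description of the index by weakly null trees. The Szlenk derivative of the dual ball of $C(K)$ is studied further by M.~C\'uth, M.~Dole\v zal, O.~Kurka and J.~Rondo\v s \cite{CDKR}. In the noncommutative setting, S.~Ghasemi and P.~Koszmider \cite{GK} introduced a Cantor--Bendixson index $i(\A)$, and L.~Cheng and Z.~Yu \cite[Theorem 4.16]{CY} proved that
\begin{equation}\label{main}
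Sz(\A)=\Gamma'(i(\A)),\qquad Dz(\A)=Sz(L_p(\A))=\omega Sz(\A)=\omega\Gamma'(i(\A))
\end{equation}
for every infinite dimensional C*-algebra $\A$ and $1<p<\infty$. Here $\Gamma'(\xi)$ is the least ordinal $\omega^\zeta>\xi$, and $\Gamma'(\infty)=\omega\cdot\infty=\infty$.

Our purpose is to prove \eqref{main} more simply. The upper estimates in \cite{CY}, like those in \cite{CCK}, must pass from an ideal and its quotient to the whole algebra. This takes a three-space argument, which in turn rests on a formula for the transfinite derivatives of a sum of sets. We stay in one dual space and approximate operators on it, measuring the error by $w^*$-lower semicontinuous functions. The three-space step then reduces to the fact that a sum of two such functions is again lower semicontinuous. The argument covers $\A$ and $L_p(\A)$ together, so we also avoid the general inequality $Sz(L_p(X))\le\omega Sz(X)$ of \cite{HS,CLp}.

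The lower estimates in \cite{CY} identify $i(\A)$ with the index of the spectrum of $\A$, and use the structure of type I algebras and the openness of the map from pure states to the spectrum. We replace this by one induction, which finds a sequence of orthogonal positive elements below a given one. It applies to non-scattered algebras as well.

Section 2 lists the results that we quote. Section 3 contains the Banach space arguments, and Section 4 proves \eqref{main}.

\section{Preliminaries}

Throughout, $1<p<\infty$, $1/p+1/q=1$, and $L_p(X)$ is the Bochner space over $[0,1]$. Operators are bounded and linear. An operator on $X$ acts pointwise on $L_p(X)$ with the same norm, and we keep the same symbol for it.

\begin{theorem}\label{quoted}
Let $X$ be a Banach space.
\begin{itemize}
\item[(a)] $Dz(X)\le Sz(L_p(X))$.
\item[(b)] If $Sz(X)<\infty$, then $L_p(X)^*=L_q(X^*)$ isometrically.
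\end{itemize}
\end{theorem}

Item (a) is due to Lancien \cite{Lsurvey}; see \cite[Section 5]{Cnote} for general $p$. In (b), $X$ is Asplund, so $X^*$ has the Radon--Nikod\'ym property and \cite[p.~98]{DU} applies. Both items are recorded for real and complex scalars in \cite[Section 2]{CCK}.

Let $\A$ be a C*-algebra. Ideals are closed and two-sided. Approximate units are nets of positive contractions, not necessarily increasing. A projection $e\in\A$ is \emph{minimal} if $e\A e=\mathbb Ce$, and $\mathcal I^{At}(\A)$ is the C*-subalgebra generated by all such projections.

\begin{theorem}[Ghasemi and Koszmider \cite{GK}]\label{GK}
$\mathcal I^{At}(\A)$ is an ideal of $\A$, and it is $*$-isomorphic to a C*-algebra of compact operators on a Hilbert space.
\end{theorem}

Ideals $I_\xi$ of $\A$ are therefore defined for all ordinals $\xi$ by
\[
I_0=\{0\},\qquad I_{\xi+1}/I_\xi=\mathcal I^{At}(\A/I_\xi),\qquad
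I_\xi=\overline{\bigcup_{\zeta<\xi}I_\zeta}\quad(\xi\text{ a limit}).
\]
The index $i(\A)$ is the least $\xi$ with $I_\xi=\A$, and is $\infty$ if there is none.

We let $\A$ act on the Hilbert space $H$ of its universal representation, and identify $\A^{**}$ with its weak closure and $\A^*$ with the normal functionals on $\A^{**}$. The following facts are classical. See \cite[Exercise 4.6.14]{KR} for (a), and \cite[I.7, III.2, III.4]{Takesaki} for (b) and (c). Item (b) comes from the polar decomposition of $\varphi$.

\begin{prop}\label{facts}
Let $\A$ be a C*-algebra.
\begin{itemize}
\item[(a)] If $\dim\A=\infty$, some self-adjoint element of $\A$ has infinite spectrum.
\item[(b)] Every $\varphi\in\A^*$ of norm one has the form $\varphi(x)=\langle xf,g\rangle$ with unit vectors $f,g\in H$.
\item[(c)] If $I$ is an ideal, the projection $z_I$ onto $\overline{IH}$ is a central element of $\A^{**}$. Every approximate unit $(u)$ of $I$ converges strongly to $z_I$, and $\|(1-u)x\|\to\|x+I\|$ for all $x\in\A$.
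\end{itemize}
\end{prop}

\section{Estimates for the indices of Banach spaces}

In this section $X$ is a Banach space and $B=B_{X^*}$.

\begin{definition}\label{controlled}
A non-empty family $(E_\lambda)$ of operators on $X^*$ is \emph{controlled} if there are uniformly bounded $w^*$-lower semicontinuous functions $N_\lambda:B\to[0,\infty)$, with supremum $N=\sup_\lambda N_\lambda$, such that for every $\eps>0$ there is $\delta>0$ satisfying
\begin{equation}\label{control}
N(\varphi)-N_\lambda(\varphi)<\delta\ \Longrightarrow\ \|E_\lambda\varphi\|\le\eps
\qquad\text{for all $\lambda$ and all }\varphi\in B.
\end{equation}
\end{definition}

The model is $X^*=\ell_1=c_0^*$, with $E_n$ deleting the first $n$ coordinates and $N_n(\varphi)=\sum_{j\le n}|\varphi_j|$.

\begin{lemma}\label{sum}
Let $(E_\lambda)$ and $(E'_\mu)$ be controlled. If the operators $G_{\lambda,\mu}$ satisfy $\|G_{\lambda,\mu}\varphi\|\le C(\|E_\lambda\varphi\|+\|E'_\mu\varphi\|)$ for a constant $C$ and all $\lambda,\mu,\varphi$, then $(G_{\lambda,\mu})$ is controlled.
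\end{lemma}

\begin{proof}
Use the functions $N_\lambda+N'_\mu$, whose supremum is $N+N'$. Where $(N+N')-(N_\lambda+N'_\mu)<\delta$, both $N-N_\lambda$ and $N'-N'_\mu$ are less than $\delta$.
\end{proof}

\begin{definition}
Let $\Cl_0$ be the set of adjoints of finite rank operators on $X$. An operator $T$ on $X^*$ belongs to $\Cl_{\alpha+1}$ if $(T-T_\lambda)$ is controlled for some family $(T_\lambda)$ in $\Cl_\alpha$. For a limit ordinal $\alpha$, put $\Cl_\alpha=\bigcup_{\beta<\alpha}\Cl_\beta$.
\end{definition}

The classes increase with $\alpha$, since the family $\{0\}$ is controlled. By Lemma \ref{sum} and induction, \emph{each $\Cl_\alpha$ is closed under addition}. This is our substitute for the three-space theorem.

The inclusion \eqref{local} in the next proof is an abstract form of an argument of H\'ajek and Lancien \cite[Lemma 3.3]{HL}, which is also used in \cite{HLP,CCK} and in \cite[Lemmas 3.8 and 3.11]{CY}.

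\begin{theorem}\label{principle}
If the identity of $X^*$ belongs to $\Cl_\alpha$, then $Sz(X)\le\omega^\alpha$.
\end{theorem}

\begin{proof}
For an operator $T$ on $X^*$, define $s_{T,\eps}$ and its iterates like those of $s_\eps$, with $\diam T(V\cap K)$ in place of $\diam(V\cap K)$. We show by induction on $\alpha$ that
\[
s_{T,\eps}^{\omega^\alpha}(B)=\emptyset\qquad(T\in\Cl_\alpha,\ \eps>0).
\]
For $\alpha=0$ this holds because $T$ is $w^*$-to-norm continuous. The limit case is immediate.

Let $T\in\Cl_{\alpha+1}$. Take $T_\lambda\in\Cl_\alpha$ with $(T-T_\lambda)$ controlled, fix $\eps>0$, and let $N_\lambda,N,\delta$ be as in \eqref{control}. Suppose that $K\subset B$ is $w^*$-compact and $N\le t$ on $K$. The set
\[
U_\lambda=\{\varphi\in K:N_\lambda(\varphi)>t-\delta\}
\]
is relatively $w^*$-open in $K$, and $\|T\varphi-T_\lambda\varphi\|\le\eps$ on it. It follows that
\begin{equation}\label{local}
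U_\lambda\cap s^\xi_{T,3\eps}(K)\subset s^\xi_{T_\lambda,\eps}(B)\qquad\text{for all }\xi.
\end{equation}
Only the step from $\xi$ to $\xi+1$ needs checking. If $\varphi\in U_\lambda\cap s^{\xi+1}_{T,3\eps}(K)$, every $w^*$-neighborhood of $\varphi$ contains points $\psi,\psi'\in U_\lambda\cap s^\xi_{T,3\eps}(K)$ with $\|T\psi-T\psi'\|>3\eps$. Then $\varphi,\psi,\psi'\in s^\xi_{T_\lambda,\eps}(B)$ and $\|T_\lambda\psi-T_\lambda\psi'\|>\eps$, as required.

For $\xi=\omega^\alpha$ the right side of \eqref{local} is empty for every $\lambda$. Hence $N\le t-\delta$ on $s^{\omega^\alpha}_{T,3\eps}(K)$. Starting from $K=B$ and $t=\sup_BN$, we obtain $N\le t-n\delta$ on $s^{\omega^\alpha n}_{T,3\eps}(B)$ for every $n<\omega$. Since $N\ge0$, this set is empty for large $n$.
\end{proof}

The next lemma accounts for the extra factor $\omega$ in the estimate for $L_p$.

\begin{lemma}\label{Lp}
Let $Y$ be a Banach space with $Sz(Y)<\infty$, and let $X=L_p(Y)$. If $S$ is a finite rank operator on $Y$, then $S^*$, acting pointwise on $X^*=L_q(Y^*)$, belongs to $\Cl_1$.
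\end{lemma}

\begin{proof}
Let $Q_n$ be the conditional expectation for the dyadic intervals of length $2^{-n}$. Then $Q_nS^*\in\Cl_0$. Identifying $S^*(Y^*)$ linearly with some $\ell_q^m$ gives $L_q(S^*(Y^*))$ an equivalent uniformly convex norm $|\cdot|$ in which each $Q_n$ is a contractive projection. For $f=S^*\varphi$ we have $Q_nf\to f$ and
\[
|Q_nf|\le\left|\tfrac12(f+Q_nf)\right|\le|f|.
\]
So the $w^*$-continuous functions $N_n(\varphi)=|Q_nf|$ have supremum $|f|$. By uniform convexity, $|f-Q_nf|$ is small when $|f|-|Q_nf|$ is small, uniformly in $n$ and $\varphi\in B$. Thus $(S^*-Q_nS^*)$ is controlled.
\end{proof}

For the lower estimates we need two known arguments. The first is the averaging argument of \cite[Lemma 4.1]{CCK}, which also appears in \cite[Lemma 4.13]{CY}. The second is the homogeneity argument behind Lancien's result that the indices are powers of $\omega$; see \cite{Lsurvey}.

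\begin{lemma}\label{ell1}
Suppose that a $w^*$-compact set $K\subset X^*$ contains a sequence $(\psi_j)$ with $\|\sum_{j\in G}\pm\psi_j\|=|G|$ for all finite sets $G$ and all signs. Then $s_{1/2}(K)\ne\emptyset$. If $K$ is convex, then also $d^\omega_{1/2}(K)\ne\emptyset$.
\end{lemma}

\begin{proof}
Every $w^*$-cluster point of $(\psi_j)$ lies in $s_{1/2}(K)$. If $K$ is convex, we claim that every average of $2^n$ distinct terms lies in $d^n_{1/2}(K)$. This is clear for $n=0$. Assume it for $n$. An average $\psi$ of $2^{n+1}$ distinct terms is then the midpoint of two points of the convex set $d^n_{1/2}(K)$, each at distance $1$ from $\psi$. Any half-space containing $\psi$ contains one of them, so $\psi\in d^{n+1}_{1/2}(K)$. By compactness, $d^\omega_{1/2}(K)\ne\emptyset$.
\end{proof}

\begin{lemma}\label{homog}
If $s_\eps^\gamma(B)\ne\emptyset$ for some $\eps>0$, then $Sz(X)\ge\gamma\omega$. The same holds for $d_\eps$ and $Dz(X)$.
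\end{lemma}

\begin{proof}
Take $\varphi\in s_\eps^\gamma(B)$. For each $\psi\in nB$ we have $B+\psi\subset(n+1)B$, so translation invariance gives $\varphi+nB\subset s_\eps^\gamma((n+1)B)$. By induction on $n$, the set $s_\eps^{\gamma n}(nB)=n\,s_{\eps/n}^{\gamma n}(B)$ is non-empty. Hence $Sz(X)>\gamma n$ for all $n\ge1$. The proof for $d_\eps$ is identical.
\end{proof}

\section{The indices of C*-algebras}

Fix a non-zero C*-algebra $\A$.

\medskip
\noindent{\bf The upper estimates}
\medskip

We treat two cases together:
\[
X=\A,\ k=0;\qquad\text{or}\qquad X=L_p(\A),\ k=1.
\]
In the second case we assume $Sz(\A)<\infty$, so that $X^*=L_q(\A^*)$. In both cases the adjoint of a finite rank operator on $\A$ acts on $X^*$ as a member of $\Cl_k$, by definition or by Lemma \ref{Lp}.

For $c\in\A^{**}$ with $0\le c\le1$, define a contraction $M_c$ on $\A^*$, and hence on $X^*$, by
\[
(M_c\varphi)(x)=\varphi(cxc).
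\]
Put $z_\xi=z_{I_\xi}$ and $P_\xi=M_{z_\xi}$. Then $P_0=0$, and $P_\xi=\Id$ when $I_\xi=\A$.

The inequality \eqref{convex} below is a variant of the trace class estimate in \cite[Lemma 4.8]{CY}. Estimates of this kind also underlie the uniform Kadec--Klee property of the trace class \cite{Lennard}.

\begin{lemma}\label{compress}
Let $z\in\A^{**}$ be a projection and let $(c_\lambda)$ be a net converging strongly to $z$, with $0\le c_\lambda\le z$. Suppose that every $c_\lambda$ lies in $\A$, or that every $c_\lambda$ has the form $z_I$ for an ideal $I$. Then $(M_z-M_{c_\lambda})$ is controlled.
\end{lemma}

\begin{proof}
Let $\varphi\in\A^*$ have norm one, and write $\varphi=\langle\,\cdot\,f,g\rangle$ with unit vectors $f,g$. For positive contractions $c,c'\in\A^{**}$ we have $M_c\varphi=\langle\,\cdot\,cf,cg\rangle$, and so
\begin{equation}\label{strong}
\|M_{c'}\varphi-M_c\varphi\|\le\|(c'-c)f\|+\|(c'-c)g\|.
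\end{equation}
Since $(1-c)^2\le1-c^2$, we have $\|(1-c)f\|^2\le1-\|cf\|^2\le1-\|M_c\varphi\|^2$, and likewise for $g$. Taking $c'=1$ and rescaling, we obtain
\begin{equation}\label{convex}
\|M_c\varphi\|^r+2^{-r}\|\varphi-M_c\varphi\|^r\le\|\varphi\|^r
\end{equation}
for all $\varphi\in\A^*$, first with $r=2$ and hence with any $r\ge2$. Fix $r=\max\{2,q\}$. As $r\ge q$, Minkowski's inequality gives $\|a\|_q^r+\|b\|_q^r\le\|(a^r+b^r)^{1/r}\|_q^r$ for non-negative $a,b\in L_q$. Therefore \eqref{convex} holds for all $\varphi\in X^*$ in both cases.

By \eqref{strong}, $M_{c_\lambda}\varphi\to M_z\varphi$ in norm for $\varphi\in\A^*$. By density of the simple functions, the same is true for $\varphi\in L_q(\A^*)$. Since also $M_{c_\lambda}M_z=M_{c_\lambda}$, the functions $N_\lambda(\varphi)=\|M_{c_\lambda}\varphi\|^r$ have supremum $N(\varphi)=\|M_z\varphi\|^r$. Applying \eqref{convex} to $M_z\varphi$ yields
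\[
\|(M_z-M_{c_\lambda})\varphi\|^r\le2^r\big(N(\varphi)-N_\lambda(\varphi)\big).
\]

It remains to check semicontinuity. If $c\in\A$, then $M_c$ is an adjoint operator, so $\varphi\mapsto\|M_c\varphi\|^r$ is $w^*$-lower semicontinuous. If $c=z_I$, the preceding paragraph, applied to an approximate unit of $I$, shows that $\|M_c\varphi\|^r$ is a supremum of such functions.
\end{proof}

\begin{lemma}\label{layer}
$P_{\xi+1}-P_\xi\in\Cl_{k+1}$ for every ordinal $\xi$.
\end{lemma}

\begin{proof}
Write $I=I_\xi$ and $J=I_{\xi+1}$, and let $\pi:\A\to\A/I$ be the quotient map. By Theorem \ref{GK} we may regard $J/I$ as an algebra of compact operators. Choose approximate units $(u)$ of $I$ and $(v)$ of $J$. Replacing the latter by the net of all $(v-1/n)_+$, we may assume that each $\pi(v)$ has finite rank. Then
\[
\pi(v\A v)\subset\pi(v)^{1/2}(J/I)\pi(v)^{1/2}
\]
is finite dimensional. Let $\sigma_v:\pi(v\A v)\to\A$ be a linear right inverse of $\pi$. We may assume $\|\sigma_v\|\le2$: replace $\sigma_v$ by $(1-u)\sigma_v(\cdot)$ for a sufficiently late $u$, using Proposition \ref{facts}(c) and the finite dimension of the domain.

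Define finite rank operators on $\A$ by
\[
R_vx=\sigma_v(\pi(vxv)),\qquad S_{u,v}x=R_vx-u(R_vx)u.
\]
We have $\|R_v\|\le2$ and $R_vx-vxv\in I$. Functionals in the range of $\Id-P_\xi=M_{1-z_\xi}$ vanish on $I$, and $z_\xi$ is central. Hence $R_v^*(\Id-P_\xi)=M_v(\Id-P_\xi)=(\Id-P_\xi)M_v$, and
\[
S_{u,v}^*=R_v^*(\Id-M_u)=(\Id-P_\xi)M_v+R_v^*(P_\xi-M_u).
\]
Consequently, on $\A^*$ and therefore on $X^*$,
\[
P_{\xi+1}-P_\xi-S^*_{u,v}=(\Id-P_\xi)(P_{\xi+1}-M_v)-R_v^*(P_\xi-M_u).
\]
This family, indexed by the pairs $(u,v)$, is controlled by Lemmas \ref{compress} and \ref{sum}. Since $S^*_{u,v}\in\Cl_k$, the lemma follows.
\end{proof}

\begin{lemma}\label{upper}
If $i(\A)<\omega^{\alpha+1}$, then $Sz(\A)\le\omega^{\alpha+1}$ and $Sz(L_p(\A))\le\omega^{1+\alpha+1}$.
\end{lemma}

\begin{proof}
We show by induction on $\beta$ that
\begin{equation}\label{blocks}
P_{\xi+\omega^\beta n}-P_\xi\in\Cl_{k+\beta+1}\qquad\text{for all $\xi$ and }1\le n<\omega.
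\end{equation}
The classes are closed under addition, so by telescoping it suffices to treat $n=1$. For $\beta=0$ this is Lemma \ref{layer}. Let $\beta>0$. The ordinals $\eta=\omega^\gamma m$, with $\gamma<\beta$ and $1\le m<\omega$, are cofinal in $\omega^\beta$. Thus $z_{\xi+\eta}$ increases strongly to $z_{\xi+\omega^\beta}$, and by Lemma \ref{compress} the family
\[
(P_{\xi+\omega^\beta}-P_\xi)-(P_{\xi+\eta}-P_\xi)=P_{\xi+\omega^\beta}-P_{\xi+\eta}
\]
is controlled. By the induction hypothesis $P_{\xi+\eta}-P_\xi\in\Cl_{k+\gamma+1}\subset\Cl_{k+\beta}$. This proves \eqref{blocks}.

Choose $n$ with $i(\A)\le\omega^\alpha n$. Then $\Id=P_{\omega^\alpha n}-P_0\in\Cl_{k+\alpha+1}$, and Theorem \ref{principle} gives $Sz(X)\le\omega^{k+\alpha+1}$. The case $k=0$ is the first assertion. It shows that $Sz(\A)<\infty$, so the case $k=1$ applies and gives the second.
\end{proof}

\medskip
\noindent{\bf The lower estimates}
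\medskip

From now on $B=B_{\A^*}$. For a positive contraction $a\in\A$, consider the $w^*$-compact convex set
\[
F(a)=\{\psi\in B:\psi\ge0,\ \psi(a)=1\}.
\]
It is non-empty if $\|a\|=1$, and it increases with $a$. Suppose that $(a_j)$ are pairwise orthogonal positive contractions and $\psi_j\in F(a_j)$. Every finite sum $\sum\pm a_j$ is a contraction. In particular $\psi_j(a_j+a_l)\le1$, and so $\psi_j(a_l)=0$, for $l\ne j$. Evaluating at $\sum_{j\in G}\pm a_j$ now gives
\begin{equation}\label{orth}
\Big\|\sum_{j\in G}\pm\psi_j\Big\|=|G|\qquad\text{for all finite $G$ and all signs.}
\end{equation}

\begin{definition}
A positive contraction $a\in\A$ is \emph{$\xi$-large} if $ab=b$ for some positive $b\in\A\setminus I_\xi$.
\end{definition}

In $C(K)$, this says that $a=1$ near some point of the $\xi$-th derived set of $K$.

\begin{lemma}\label{split}
Let $\mathcal D\subset\A$ be a C*-subalgebra and let $\pi:\A\to\A/I_\xi$ be the quotient map.
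\begin{itemize}
\item[(i)] If $\pi(\mathcal D)\ne\{0\}$, then $\mathcal D$ contains a $\xi$-large element.
\item[(ii)] If $\dim\pi(\mathcal D)=\infty$, then $\mathcal D$ contains an infinite sequence of pairwise orthogonal $\xi$-large elements.
\end{itemize}
\end{lemma}

\begin{proof}
Let $h\in\mathcal D$ be self-adjoint and let $t\ne0$ lie in the spectrum of $\pi(h)$. Let $W$ be an open interval with $t\in W$ and $0\notin W$. Choose continuous $f,g:\mathbb R\to[0,1]$ supported in $W$, with $g(t)=1$ and $fg=g$. Then $f(h)g(h)=g(h)\notin I_\xi$, so $f(h)\in\mathcal D$ is $\xi$-large. This proves (i).

In (ii), Proposition \ref{facts}(a) lets us choose $h$ so that $\pi(h)$ has infinite spectrum. There are then infinitely many pairwise disjoint intervals $W$ as above, and the corresponding elements $f(h)$ are orthogonal.
\end{proof}

\begin{lemma}\label{lower}
If $a$ is $\xi$-large, then $s^\xi_{1/2}(F(a))\ne\emptyset$ and $d^{\omega\xi}_{1/2}(F(a))\ne\emptyset$.
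\end{lemma}

\begin{proof}
We use induction on $\xi$. A $0$-large element has norm one, which settles $\xi=0$. A $\xi$-large element is $\zeta$-large for all $\zeta<\xi$, so the limit case follows by compactness.

Assume the assertion for $\xi$, and let $a$ be $(\xi+1)$-large, with $ab=b$, $b\ge0$ and $b\notin I_{\xi+1}$. Let $\pi:\A\to\A/I_\xi$ be the quotient map. The C*-subalgebra $\mathcal D=\overline{b\A b}$ contains $b$ and satisfies $\mathcal D\A\mathcal D\subset\mathcal D$. Hence every minimal projection of $\pi(\mathcal D)$ is minimal in $\A/I_\xi$. If $\pi(\mathcal D)$ were finite dimensional, it would be spanned by these projections, and $b$ would lie in $I_{\xi+1}$. So $\dim\pi(\mathcal D)=\infty$.

Lemma \ref{split}(ii) provides pairwise orthogonal $\xi$-large elements $a_j\in\mathcal D$. Since $a$ acts as a unit on $\mathcal D$, we have $a_j=aa_ja\le a^2\le a$, and thus $F(a_j)\subset F(a)$. By the induction hypothesis and monotonicity, each of the sets
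\[
s^\xi_{1/2}(F(a))\qquad\text{and}\qquad d^{\omega\xi}_{1/2}(F(a))
\]
meets every $F(a_j)$. Each therefore contains a sequence satisfying \eqref{orth}, and the second is convex. Lemma \ref{ell1} shows that $s^{\xi+1}_{1/2}(F(a))$ and $d^{\omega\xi+\omega}_{1/2}(F(a))$ are non-empty.
\end{proof}

The two sets of estimates now combine to give \eqref{main}.

\begin{theorem}[Cheng and Yu]
For every infinite dimensional C*-algebra $\A$ and every $1<p<\infty$,
\[
Sz(\A)=\Gamma'(i(\A))\quad\text{and}\quad Dz(\A)=Sz(L_p(\A))=\omega Sz(\A)=\omega\Gamma'(i(\A)).
\]
\end{theorem}

\begin{proof}
By Lemma \ref{split}(i) with $\mathcal D=\A$, and Lemma \ref{lower},
\begin{equation}\label{nonempty}
s^\xi_{1/2}(B)\ne\emptyset\quad\text{and}\quad d^{\omega\xi}_{1/2}(B)\ne\emptyset
\end{equation}
for every ordinal $\xi<i(\A)$. If $i(\A)=\infty$, this gives $Sz(\A)=Dz(\A)=\infty$, and then $Sz(L_p(\A))=\infty$ by Theorem \ref{quoted}(a).

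Otherwise choose $\alpha$ with $\omega^\alpha\le i(\A)<\omega^{\alpha+1}$, so that $\Gamma'(i(\A))=\omega^{\alpha+1}$. Then \eqref{nonempty} holds for $\xi=\omega^\alpha$. For $\alpha>0$ this follows by compactness, since $\omega^\alpha$ is a limit ordinal. For $\alpha=0$ we use $\dim\A=\infty$: by Lemma \ref{split}(ii) with $\mathcal D=\A$ and $\xi=0$, the ball $B$ contains a sequence satisfying \eqref{orth}, and Lemma \ref{ell1} applies.

Lemma \ref{homog}, Theorem \ref{quoted}(a) and Lemma \ref{upper} now give
\[
\omega^{\alpha+1}\le Sz(\A)\le\omega^{\alpha+1},\qquad
\omega^{1+\alpha+1}\le Dz(\A)\le Sz(L_p(\A))\le\omega^{1+\alpha+1}.
\]
Since $\omega^{1+\alpha+1}=\omega\cdot\omega^{\alpha+1}$, the proof is complete.
\end{proof}

\end{document}
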